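\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\PP{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cF{\mathcal{F}}
\def\ve{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\tr{\operatorname{tr}}

\begin{document}

\begin{center}
\LARGE\textbf{Cluster aggregation forms a gel at every density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study diffusion-limited cluster--cluster aggregation in two and three dimensions.
Balls are scattered at a fixed density in a large torus, perform random walks, and stick rigidly on contact.
However low the density, they are shown to lock together before any macroscopic rearrangement takes place,
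so that the final aggregate is a gel, spread uniformly over the whole torus.
\end{abstract}

\section{Introduction}

Consider the following model of aggregation, in which clusters diffuse as well as single particles.
Fix a dimension $d\in\{2,3\}$ and numbers $b\ge4$, $a>b$, $p\in(0,1]$ and $\alpha\ge0$.
In a torus of side $L=aN$, take the cubic grid of spacing $a$. At each grid point, independently with probability $p$, centre a closed ball of diameter $b$.
A \emph{cluster} is a connected component of the union of the balls, and its \emph{mass} is the number of balls in it.
At each time step, every cluster is translated in an independent uniformly random direction, a cluster of mass $m$ moving a distance $m^{-\alpha/2}$.
Clusters which now intersect form one rigid body from then on. In the end a single aggregate remains.

This is the cluster--cluster model of Meakin \cite{M} and Kolb, Botet and Jullien \cite{KBJ}, in an off-lattice, discrete-time form.
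The steps can be as small as we like compared with the particles, and the density can be as low as we like.

If clusters stayed compact, as droplets do, then one of diameter $\ell$ would need a time of order $\ell^{2+\alpha d}$ to move through its own size.
The system would coarsen on the \emph{diffusive scale}
$$
\ell(t)=t^{1/(2+\alpha d)},
$$
and would end, at a time of order $L^{2+\alpha d}$, as a lump occupying a small part of the torus.
It has been believed since the 1980s that rigid clusters instead form a \emph{gel}, a single network extending through the container, and that they do so at every positive density.

We prove this. Write $Y_i(t)$ for the displacement of particle $i$ up to time $t$. Our main result, Theorem \ref{MAIN}, is that, for all values of the parameters,
$$
\frac1{N^{2d}}\,\E\sum_{i,j}\ \sup_{t\ge0}|Y_i(t)-Y_j(t)|^2=o(L^2)\quad\text{as }N\to\infty .
$$
On the scale of the torus, then, the whole system moves as a rigid body.
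It follows that the mass of the final aggregate is asymptotically uniform on the torus, and that one cluster holds almost all the particles by a time which is $o(L^{2+\alpha d})$.
Our proof gives no rate of convergence, and it does not show that a giant cluster appears at a time bounded in $L$.
It also makes real use of the fact that time is discrete.

Section \ref{REV} reviews earlier work, and Section \ref{ILL} uses two examples to explain the proof.
In Section \ref{SYS} we construct the model and find some martingales in the Newtonian potential of the particles.
Section \ref{DIF} shows that particles move no further than the diffusive scale, and Section \ref{LONG} shows that clusters nevertheless grow much longer than this scale.
In Section \ref{DEN} these long clusters are used to rule out any contraction of the system.
The scaling limit is deduced in Section \ref{SCA}. Some analytic estimates are proved in an Appendix.

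\section{Review of related work}\label{REV}

\subsection{Coalescing particles and clusters}

Coalescing random walks on the line have a non-trivial diffusive limit, the coalescing Brownian flow of Arratia \cite{A}.
In higher dimensions, the classical description of coagulation is that of Smoluchowski \cite{S}, and the scale $\ell(t)$ for diffusing droplets goes back to Binder and Stauffer \cite{BS}.
Hammond and Rezakhanlou \cite{HR} derived Smoluchowski's equations in a dilute limit, for Brownian particles which carry a mass but do not build up a shape.

When clusters keep their shapes, simulations \cite{KBJ,M} indicate that they are fractal. They therefore take up ever more room as they grow, and this is the usual heuristic explanation of gelation.
The resulting gels have been studied numerically \cite{HJ,KH} and in experiments on colloids \cite{CG}.
The heuristic is an argument about well separated clusters, and it ceases to apply once they begin to crowd one another. We do not use it.

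The rigorous study of the spatial model is recent.
Berger, Procaccia and Sharon \cite{BPS} showed that clusters on $\Z$ grow on the scale $t^{1/(2+\alpha)}$, which is $\ell(t)$.
Berger, Procaccia, Schmid and Sharon \cite{BPSS} considered a continuous-time version on $\Z^d$, in which a blocked move creates a single bond.
They proved that no infinite cluster forms in finite time when $\alpha\ge0$, and that there is blow-up when $\alpha$ is sufficiently negative, so that large clusters move faster than small ones.
For $d\ge2$ and $\alpha>0$ they conjecture that masses grow like $t^{1/\alpha}$, which is much faster than $\ell(t)^d$.
We do not settle that conjecture. We know of no earlier proof, for low densities and $\alpha\ge0$, either of gelation or of growth beyond the diffusive scale.

\subsection{Diffusion-limited growth}

In the model of Witten and Sander \cite{WS}, known as DLA, particles diffuse one at a time towards a fixed cluster. Kesten \cite{K} bounded its radius from above.
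For the simplest of the conformal models of Hastings and Levitov \cite{HL}, Norris and Turner \cite{NT} showed that harmonic measure on the boundary evolves in the limit as the coalescing Brownian flow.
A basic question behind this work is whether diffusion and rigid sticking prevent matter from collecting into a compact body.
For DLA it remains open. We answer it for the cluster--cluster model at positive density.

One of our tools comes from Dembo and Junge \cite{DJ}.
To show that DLA has a linearly large boundary, they summed a second difference of the Green function over the aggregate, using both that this kernel is harmonic and that it acts boundedly on $\ell^2$.
The martingales $h_i$ below, and the bound on them, adapt this idea. Harmonic moments are used in a similar spirit in Richardson's work on Hele-Shaw flow \cite{R}.

\section{Some illustrations}\label{ILL}

There are two situations, close to ours, in which no gel forms.

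The first is $d=1$. The final cluster of $n$ particles is an arc of length at most $bn$, so it covers a fraction at most $b/a$ of the circle.

The second is in the plane. Start from $N$ horizontal rows at vertical spacing $a$, each a chain of touching discs which winds around the torus.
On large scales this configuration is as uniform as ours. But the rows are rigid, so the final aggregate lies in a horizontal band of height at most $bN$, which is again a fraction $b/a$ of the torus.

The proof must therefore use both that $d\ge2$ and that the initial state has no preferred direction. It has one step for each.
Let $\phi$ be the Newtonian potential of the particles, against a uniform background.
The first and second derivatives of $\phi$, evaluated at a particle, are martingales.

The second derivatives are bounded in $L^2$, because particles cannot pile up.
When $d\ge2$, clusters of size $\ell(t)$ would contribute to their quadratic variation at a rate of order $1/t$, which is not summable.
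So clusters must become much longer than $\ell(t)$.

A long cluster then serves as a measuring rod. The vector joining its ends never changes, and the difference of $\nabla\phi$ between its ends is a martingale which is small to begin with.
Hence, in the final state, the large-scale second derivative of $\phi$ along the rod has mean close to zero.
The rods favour no direction, so the same is true of $\Delta\phi$. This says that the density around a typical particle has not increased.

\section{A system of coalescing clusters on the torus}\label{SYS}

We write $c$ and $C$ for positive finite constants which depend only on $d,a,b,p,\alpha$ and on any parameters shown as subscripts. We always suppose that $N$ is large.

Set $\T=(\R/L\Z)^d$. Attach to each site $i\in(\Z/N\Z)^d$ the following independent random variables:
an indicator of occupation, of mean $p$; a priority, uniform on $[0,1]$; and vectors $U_i(0),U_i(1),\dots$, uniform on the unit sphere.
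Let $\Lambda$ be the set of occupied sites.
Particle $i\in\Lambda$ has displacement $Y_i(t)\in\R^d$ and centre $X_i(t)=ai+Y_i(t)\in\T$.
Write $K_i(t)\subseteq\Lambda$ for its cluster, $m_i(t)=|K_i(t)|$ and $D_i(t)=m_i(t)^{-\alpha}$. The dynamics are given by
$$
Y_i(0)=0,\qquad Y_i(t+1)=Y_i(t)+\sqrt{D_i(t)}\,U_j(t),
$$
where $j$ is the member of $K_i(t)$ of least priority.
Let $\cF_t$ be generated by the occupations, the priorities and the vectors $U_i(s)$ for $s<t$.
Let $\tau_{ij}$ be the first time at which $i$ and $j$ are in the same cluster.

Centres in different clusters are more than $b\ge4$ apart, and each moves by at most $1$ in a step.
So distinct centres are always at least $2$ apart, and a ball of radius $r$ contains at most $(r+1)^d$ of them.

Write $\PP^0$ and $\E^0$ for probability and expectation given $0\in\Lambda$.
If $f_i$ is a fixed function of the process as seen from particle $i$, then, by translation invariance,
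\begin{equation}\label{MT}
\E\sum_{i\in\Lambda}f_i=pN^d\,\E^0f_0 .
\end{equation}

\begin{proposition}\label{MV}
Let $f$ be a $C^2$ function on $\T\setminus\{0\}$, let $i,j\in\Lambda$ be distinct, and set $Z=X_i-X_j$.
If $t<\tau_{ij}$ and $\Delta f\ge\kappa$ on the closed ball of radius $2$ about $Z(t)$, then
$$
\E\big(f(Z(t+1))-f(Z(t))\mid\cF_t\big)\ge\frac{\kappa}{2d}\,(D_i(t)+D_j(t)),
$$
with equality if $\Delta f=\kappa$ on this ball. In particular, if $f$ is harmonic, then $f(Z)$ is a martingale.
\end{proposition}
\begin{proof}
Given $\cF_t$, the increment of $Z$ is rotation invariant, has length at most $2$, and has mean square $D_i(t)+D_j(t)$.
The ball does not contain $0$, and $f(Z(t)+y)-\kappa|y|^2/(2d)$ is subharmonic for $|y|\le2$, or harmonic in the case of equality.
So the first claim follows from the mean value property. For the last claim, note that $Z$ is constant from time $\tau_{ij}$.
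\end{proof}

The same proof applies to the lift of $Z$ to $\R^d$, and to functions on $\R^d\setminus\{0\}$.

Let $G$ be the Green function of $\T$, defined by $\Delta G=\delta_0-L^{-d}$ and $\int G=0$.
Its derivatives are harmonic on $\T\setminus\{0\}$.
Spread unit mass uniformly over the ball of radius $1$ about each centre $X_i(t)$, and write $\mu_t$ for the resulting density on $\T$.
These balls have disjoint interiors, so $0\le\mu_t\le C$. The mean of $\mu_t$ is $\lambda=|\Lambda|/L^d$. Define
$$
\phi_t=G*\mu_t,\qquad h_i(t)=\partial_1^2\phi_t(X_i(t)),
$$
and note that $\Delta\phi_t=\mu_t-\lambda$.
Set $\tau=\max_{i,j}\tau_{ij}$. We use the time index $\infty$ for the configuration at time $\tau$. Relative positions do not change after that time.

\begin{proposition}\label{POT}
For each $i\in\Lambda$, the processes $\nabla\phi_t(X_i(t))$ and $h_i(t)$ are bounded martingales, and
\begin{equation}\label{HB}
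\sum_{i\in\Lambda}h_i(t)^2\le CL^d .
\end{equation}
Moreover, $\tau<\infty$ almost surely, and
\begin{equation}\label{EN}
\E\sum_{i\ne j}\ \sum_{t<\tau_{ij}}(D_i(t)+D_j(t))\le2dL^d\,\E\int_\T|\nabla\phi_\infty|^2 .
\end{equation}
\end{proposition}
\begin{proof}
By the mean value property, and since $G$ is even,
$$
\nabla\phi_t(X_i)=\sum_{j\ne i}\nabla G(X_i-X_j),\qquad
h_i=\text{constant}+\sum_{j\ne i}\partial_1^2G(X_i-X_j).
$$
For fixed $N$ these sums are bounded, and they are martingales by Proposition \ref{MV}.
Inside the unit ball about $X_i$, the function $\Delta\phi_t$ is constant, so $\partial_1^2\phi_t$ is harmonic, and $h_i$ is its average over the ball.
Hence, by Jensen's inequality and Parseval's identity,
$$
\sum_ih_i^2\le C\int(\partial_1^2\phi_t)^2\le C\int(\Delta\phi_t)^2\le CL^d .
$$

Since $\Delta G$ is constant away from $0$, the mean value property also gives
$$
\int|\nabla\phi_t|^2=-\iint G(x-y)\mu_t(x)\mu_t(y)\,dx\,dy=-\sum_{i\ne j}G(X_i-X_j)+\text{constant},
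$$
where the constant depends only on $|\Lambda|$ and $L$. By Proposition \ref{MV}, the conditional mean increment of this quantity at time $t$ is
$$
\frac1{2dL^d}\sum_{i\ne j}(D_i(t)+D_j(t))1_{\{t<\tau_{ij}\}} .
$$
The quantity is non-negative and, for fixed $N$, bounded, while $D_i\ge N^{-\alpha d}$. On summing over $t$, we find that $\tau<\infty$ almost surely and that (\ref{EN}) holds.
\end{proof}

\section{Estimates on the diffusive scale}\label{DIF}

Say that a particle is \emph{$(\ve,r)$-isolated} if fewer than $2\ve r^d$ centres lie within distance $r$ of its own.
For $r\le L$, we can cover $\T$ by at most $C(L/r)^d$ sets of diameter at most $r$, and each contains fewer than $2\ve r^d$ centres of isolated particles. So, by (\ref{MT}), for all $t$,
\begin{equation}\label{ISO}
\PP^0(\text{particle $0$ is $(\ve,r)$-isolated at time $t$})\le C\ve .
\end{equation}

\begin{proposition}\label{MASS}
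For all $\ve\in(0,1]$, $t\ge1$ and $L\ge10\ell(t)$,
$$
\PP^0\big(m_0(t)\le\ve^{d+1}\ell(t)^d\big)\le C\ve .
$$
\end{proposition}
\begin{proof}
Set $r=\ve\ell(t)$, so that the event is $\{m_0(t)\le\ve r^d\}$, and write $q$ for its probability. We may assume that $r\ge1$.

Fix a smooth radial function $\psi\ge0$, equal to $1$ for $|x|\le3$ and to $0$ for $|x|\ge4$.
Let $u$ be the radial solution of $\Delta u=\psi$ on $\R^d\setminus\{0\}$ which vanishes for $|x|\ge4$.
Its radial derivative at radius $s$ is $-s^{1-d}\int_s^\infty\psi(v)v^{d-1}dv$, so $0\le u(x)\le C/|x|$.
By the separation of the centres,
$$
0\le\sum_{i\ne j}r^2u\big((X_i-X_j)/r\big)\le CL^dr^{d+2}.
$$
The function $r^2u(x/r)$ is subharmonic away from $0$, and has Laplacian $1$ for $0<|x|\le r+2$.
Write $n_0(s)$ for the number of particles outside $K_0(s)$ whose centres are within $r$ of $X_0(s)$. Then Proposition \ref{MV} and (\ref{MT}) give
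$$
\E^0\sum_{s\ge0}D_0(s)n_0(s)\le Cr^{d+2}.
$$
For each $s<t$, with probability at least $q-C\ve$, we have $m_0(s)\le\ve r^d$ and particle $0$ is not $(\ve,r)$-isolated.
In that case $n_0(s)\ge\ve r^d$ and $D_0(s)\ge r^{-\alpha d}$. Hence
$$
q\le C\ve+\frac{Cr^{2+\alpha d}}{\ve t}\le C\ve .\qedhere
$$
\end{proof}

\begin{proposition}\label{DISP}
For every $\ve>0$ there is an $A<\infty$ such that, for all $t\ge1$ and $L\ge10\ell(t)$,
$$
\PP^0\Big(\max_{s\le t}|Y_0(s)|\ge A\ell(t)\Big)\le\ve .
$$
\end{proposition}
\begin{proof}
Set $\beta=1/(2+\alpha d)$ and $\gamma=\beta/(1+\alpha(d+1))$, and let $\eta\in(0,1]$.
Apply Proposition \ref{MASS} at each time $s\in\{1,2,4,\dots\}$ with $s\le t$, taking $\eta(s/t)^\gamma$ in place of $\ve$.
Since $D_0$ is non-increasing and $s\,\ell(s)^{-\alpha d}=\ell(s)^2$, we obtain, with probability at least $1-C\eta$,
$$
\sum_{v<t}D_0(v)\le1+\sum_ssD_0(s)\le1+C_\eta\sum_s\ell(s)^2(t/s)^\beta\le C_\eta\ell(t)^2 .
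$$
The left side is the predictable quadratic variation of the martingale $Y_0$.
Stop $Y_0$ before this bound is exceeded and apply Doob's inequality. The probability in the statement is then at most $C\eta+C_\eta/A^2$. Choose $\eta$ and then $A$.
\end{proof}

We show next that particles which start close together remain so for all time. This is where the restriction $d\le3$ matters.

\begin{proposition}\label{NEAR}
Fix $j\in\Z^d\setminus\{0\}$ and set $Z(t)=aj+Y_j(t)-Y_0(t)$. Then
$$
\lim_{R\to\infty}\ \limsup_{N\to\infty}\ \PP\Big(\sup_{t\ge0}|Z(t)|\ge R\ \Big|\ 0,j\in\Lambda\Big)=0 .
$$
\end{proposition}
\begin{proof}
We condition on $0,j\in\Lambda$ throughout. This multiplies the bounds of the last two propositions by at most $1/p$.
When $d=2$, the process $\log|Z|$ is a positive martingale, so the probability is at most $\log|aj|/\log R$.

Suppose that $d=3$. Set $R_k=8^k$ and $T_k=\inf\{t:|Z(t)|\ge R_k\}$, and fix $\ve>0$.
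For $\eta\in(0,1]$, let $E_k$ be the event that $T_k<\infty$ and that, at time $T_k$, the cluster $K_0$ has a centre at distance at least $\eta R_k$ from $X_0$.
We claim that $\eta$ and $k_0$ can be chosen so that, for each $k\ge k_0$ and all sufficiently large $N$,
\begin{equation}\label{EK}
\PP(E_k)\ge\PP(T_k<\infty)-2\ve .
\end{equation}
To see this, take an integer $t_k$ with $\eta'R_k/2\le\ell(t_k)\le\eta'R_k$.
If $\eta'$ is small and $k$ is large, then $\PP(T_k\le t_k)\le\ve$ by Proposition \ref{DISP}.
By Proposition \ref{MASS}, with probability at least $1-\ve$, we have $m_0(t_k)\ge c_\ve R_k^3$.
A cluster of mass $m$ reaches distance at least $m^{1/3}-1$ from each of its centres, so (\ref{EK}) follows.

We now show that, on $E_k$, for $k\ge k_0$ with $k_0$ large enough,
\begin{equation}\label{HIT}
\PP(T_{k+1}=\infty\mid\cF_{T_k})\ge c\eta/k .
\end{equation}
We have $|Z(T_k)|\le R_k+2$, so this is clear if $j\in K_0(T_k)$. Otherwise, set $n=\lfloor\eta R_k/(2b)\rfloor$.
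The cluster is connected, so for each $q=1,\dots,n$ it has a centre $X_0+z_q$ with $(2q-1)b<|z_q|\le2qb$.
The vectors $z_q$ do not change afterwards. Hence
$$
W(t)=\sum_{q=1}^n\frac1{|Z(t)-z_q|},\qquad t\ge T_k,
$$
is a martingale. Since $|Z-z_q|\ge2$ and the numbers $|z_q|$ are at least $b$ apart, we have $W\le C\log R_k\le Ck$.
Also $W(T_k)\ge n/(3R_k)$, while $W(T_{k+1})\le n/(7R_k)$ if $T_{k+1}<\infty$. Optional stopping gives (\ref{HIT}).

The events $\{T_k<\infty=T_{k+1}\}$ are disjoint. So, for any $k_1>k_0$ and all sufficiently large $N$,
$$
\big(\PP(T_{k_1}<\infty)-2\ve\big)\sum_{k=k_0}^{k_1}\frac{c\eta}k\le1 .
$$
Let $N\to\infty$, then $k_1\to\infty$, and finally $\ve\to0$.
\end{proof}

\section{Long clusters in the infinite system}\label{LONG}

The construction of Section \ref{SYS} can be carried out with sites in $\Z^d$ and centres in $\R^d$, for as long as all clusters are finite.
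Let $T\in\{1,2,\dots,\infty\}$ be the first time at which an infinite cluster exists with positive probability.
The positions $X_i(t)$ are then defined for all finite $t\le T$, including $t=T$ when $T<\infty$.
It is to have this last configuration available that we work in discrete time.

For such $t$, the family $(Y_i(t))$ is a translation-equivariant function of independent and identically distributed variables attached to the sites.
Together with $\Lambda$, it is therefore stationary and ergodic. Its law is also invariant under permutations and reflections of the coordinates.

Identify $(\Z/N\Z)^d$ with a cube about the origin in $\Z^d$, and use the same site variables for both systems.

\begin{proposition}\label{LOC}
Almost surely, for every occupied $i\in\Z^d$ and every finite $t\le T$, the displacement $Y_i(t)$ is the same in the two systems for all sufficiently large $N$.
If $t<T$, then so is the cluster $K_i(t)$.
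\end{proposition}
\begin{proof}
The claim about displacements holds at $t=0$. Suppose that it holds at some $t<T$. In the infinite system, $K_i(t)$ is finite.
No particle has moved further than $t$, so only those which start within $2t+b$ of a member of $K_i(t)$ can touch that member at time $t$.
There are finitely many such particles. Once their displacements agree in the two systems, and $N$ is large enough, the clusters of $i$ agree, and hence so do the values of $Y_i(t+1)$.
\end{proof}

Define the \emph{reach} of particle $i$ by
$$
\rho_i(t)=\sup\{|X_j(t)-X_i(t)|:j\in K_i(t)\}.
$$
We shall need the following property of the Green function, which fails when $d=1$.
\emph{There is a constant $M\ge2$ such that, whenever $0<|x|\le L/M$ and $|y_1|,\dots,|y_m|\le|x|/M$,}
\begin{equation}\label{KER}
\Big|\sum_{j=1}^m\nabla\partial_1^2G(x-y_j)\Big|\ge cm|x|^{-d-1}.
\end{equation}
This assertion, and those set in italics in the next section, are proved in the Appendix.

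\begin{proposition}\label{ROD}
There exist $\theta_0>0$, finite times $1\le t_k\le T$ and lengths $R_k$, with $R_k/\ell(t_k)\to\infty$, such that, in the infinite system,
$$
\PP^0(\rho_0(t_k)>R_k)\ge\theta_0\quad\text{for all }k .
$$
\end{proposition}
\begin{proof}
If $T<\infty$, take $t_k=T$, $R_k=k$ and $\theta_0=\PP^0(m_0(T)=\infty)$.
Suppose that $T=\infty$ and that the claim fails for $\theta_0=1/2$. Then there is an $A\ge1$ such that
\begin{equation}\label{SMALL}
\PP^0(\rho_0(t)\le A\ell(t))>1/2
\end{equation}
for all $t\ge1$. Fix an integer $t_*$. By Proposition \ref{LOC}, if $N$ is large enough, then (\ref{SMALL}) holds on the torus for all $1\le t\le t_*$. We work on the torus from now on.

We first bound from below the variance of the increments of $h_i$. For a cluster $K$ at time $t$, write $U_K$ for the direction of its next step, and set
$$
f_K(x)=\sum_{j\in K}\partial_1^2G(x-X_j(t)).
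$$
If $f$ is harmonic near the closed ball of radius $s$ about $x$, and $U$ is uniform on the unit sphere, then $\E(Uf(x+sU))=s\nabla f(x)/d$, by the divergence theorem.
Suppose that $i\notin K$. Only the terms of $h_i(t+1)$ with $j\in K$ depend on $U_K$. Averaging these first over the step of particle $i$, we find that
$$
\E(U_Kh_i(t+1)\mid\cF_t)=-\tfrac1d|K|^{-\alpha/2}\nabla f_K(X_i(t)).
$$
Given $\cF_t$, the coordinates of the vectors $\sqrt d\,U_K$, as $K$ ranges over all clusters, are orthonormal and have mean zero. So, by Bessel's inequality,
\begin{equation}\label{QV}
\sum_i\E\big((h_i(t+1)-h_i(t))^2\mid\cF_t\big)\ge\frac1d\sum_K|K|^{-\alpha}\sum_{i\notin K}|\nabla f_K(X_i(t))|^2 .
\end{equation}

Fix $\ve\in(0,1]$ so small that the bounds in (\ref{ISO}) and Proposition \ref{MASS} are each at most $1/8$.
Write $\ell=\ell(t)$ and $r=2MA\ell/\ve$. We may assume that $L\ge10Mr$ for all $t\le t_*$.
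Call particle $k$ \emph{good} at time $t$ if $\rho_k\le A\ell$, if $m_k>\ve^{d+1}\ell^d$, and if $k$ is not $(\ve,r)$-isolated.
For $1\le t\le t_*$, the expected number of good particles is at least $pN^d/4$.

Let $k$ be good, with cluster $K$. Then $\ve^{d+1}\ell^d<|K|\le(2A\ell)^d$.
At most $(2MA\ell)^d\le\ve r^d$ centres lie within $MA\ell$ of $X_k$.
So at least $\ve r^d$ particles $i$ satisfy $MA\ell<|X_i-X_k|\le r$. None of them is in $K$, and (\ref{KER}) applies to each. Hence
$$
\frac1{|K|}\,|K|^{-\alpha}\sum_{i\notin K}|\nabla f_K(X_i)|^2\ge c\,\ve|K|^{1-\alpha}r^{-d-2}\ge c_A\,\ell^{-2-\alpha d}=\frac{c_A}t .
$$
Sum this over the good particles, noting that a cluster $K$ contains at most $|K|$ of them. We see that the right side of (\ref{QV}) has expectation at least $c_AL^d/t$.
On the other hand, the $h_i$ are martingales, so by (\ref{HB}) the expectations of the left side sum over $t$ to at most $CL^d$. Therefore
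$$
c_A\sum_{t=1}^{t_*}\frac1t\le C .
$$
This is false for large $t_*$.
\end{proof}

\section{Convergence of the final density}\label{DEN}

For a function $f$ on $\T$, write $f^r$ for its convolution with the Gaussian density of covariance $r^2I$. For $t\in\{0,1,\dots,\infty\}$, define
$$
H_t^r=\nabla^2\phi_t^r,\qquad\sigma_t(r)=L^{-d}\,\E\int_\T(\mu_t^r-\lambda)^2 .
$$
Thus $\sigma_t(r)$ is the variance of the density on the scale $r$, and $\tr H^r_t=\mu^r_t-\lambda$.
By Parseval's identity, $\sigma_t$ is non-increasing in $r$, and $\sigma_t\le C$.
For matrices we use the inner product $\langle\xi,H\rangle=\sum_{k,l}\xi_{kl}H_{kl}$ and its norm.

\emph{For all $1\le r\le s$ and $A\ge1$, and all $t$, we have}
\begin{gather}
|\nabla\phi_t-\nabla\phi_t^r|\le Cr,\qquad|\nabla H_t^r|\le C/r,\label{SM1}\\
\E^0\sup_{|y|\le Ar}|H_t^r(X_0(t)+y)|^2\le C_A\,\sigma_t(r/2),\label{SM2}\\
\E^0\sup_{|y|\le Ar}|(H_t^r-H_t^s)(X_0(t)+y)|^2\le C_A\big(\sigma_t(r/2)-\sigma_t(s)\big),\label{SM3}
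\end{gather}
\emph{and, when $t$ is finite,}
\begin{equation}\label{SM4}
\sigma_t(r)\le Cr^{-d/2}+C\,\E^0\big(1\wedge(|Y_0(t)|/r)\big).
\end{equation}

\begin{theorem}\label{FLAT}
We have $\displaystyle\lim_{r\to\infty}\limsup_{N\to\infty}\sigma_\infty(r)=0$.
\end{theorem}
\begin{proof}
By Helly's theorem, any sequence $N\to\infty$ has a subsequence along which $\sigma_\infty(r)$ converges for every $r>0$, to $\sigma(r)$ say.
Set $\sigma_*=\lim_{r\to\infty}\sigma(r)$. Since $\sigma_\infty$ is monotone, it is enough to show that $\sigma_*=0$ for every such subsequence.
All limits in $N$ are taken along the subsequence.

\medskip
\emph{The rods.}
Fix a finite time $1\le t\le T$, a number $\delta\in(0,1)$ and a length $R\ge b\vee(2/\delta)$. Set $r=\delta R$.
For $i\in\Lambda$, let $S_i$ be the set of particles $j$ such that, at time $t$, we have $|X_j-X_i|>R$, and $j$ is joined to $i$ by a chain of touching balls whose centres, including $X_j$, all lie within $R+b$ of $X_i$.
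Then $S_i$ is non-empty exactly when $\rho_i(t)>R$. Set $Z_{ij}=X_j(t)-X_i(t)$ and
$$
\xi_i=\frac1{|S_i|}\sum_{j\in S_i}\frac{Z_{ij}\otimes Z_{ij}}{|Z_{ij}|^2},
$$
an empty average being $0$. In the infinite system, let $\theta=\PP^0(\rho_0(t)>R)$.
There $\E^0\xi_0$ has trace $\theta$ and commutes with the symmetries of the cube, so
\begin{equation}\label{ISOT}
\E^0\xi_0=\theta I/d .
\end{equation}

\medskip
\emph{The second derivative along a rod.}
On the torus, define for $v\ge t$
$$
Q_v=\frac1{|S_0|}\sum_{j\in S_0}\frac{\big(\nabla\phi_v(X_j(v))-\nabla\phi_v(X_0(v))\big)\cdot Z_{0j}}{|Z_{0j}|^2}.
$$
The set $S_0$ and the vectors $Z_{0j}$ are $\cF_t$-measurable, so $\E^0Q_\infty=\E^0Q_t$ by Proposition \ref{POT}.
By rigidity, $X_j(v)=X_0(v)+Z_{0j}$ for all $j\in S_0$ and $v\ge t$, and $R<|Z_{0j}|\le2R$.
By (\ref{SM1}), replacing $\phi_v$ by $\phi_v^r$ changes $Q_v$ by at most $C\delta$. After this replacement, the term of index $j$ is
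$$
\int_0^1\Big\langle\frac{Z_{0j}\otimes Z_{0j}}{|Z_{0j}|^2},\,H_v^r(X_0(v)+uZ_{0j})\Big\rangle\,du .
$$
For $v=t$, we deduce from (\ref{SM2}) that
$$
\E^0|Q_t|\le C\delta+C_\delta\,\sigma_t(r/2)^{1/2}.
$$
For $v=\infty$, take $s\ge r$ and write $H_i=H^s_\infty(X_i(\infty))$. Then, by (\ref{SM3}) and (\ref{SM1}),
$$
\E^0|Q_\infty-\langle\xi_0,H_0\rangle|\le C\delta+C_\delta\big(\sigma_\infty(r/2)-\sigma_\infty(s)\big)^{1/2}+CR/s .
$$
Together these give
\begin{multline}\label{ALONG}
\limsup_{s\to\infty}\limsup_{N\to\infty}|\E^0\langle\xi_0,H_0\rangle|\\
\le C\delta+C_\delta\limsup_{N\to\infty}\sigma_t(r/2)^{1/2}+C_\delta\big(\sigma(r/2)-\sigma_*\big)^{1/2}.
\end{multline}

\medskip
\emph{Averaging over directions.}
Set $\eta_i=\xi_i-\theta I/d$ for $i\in\Lambda$, and set $\eta_i=H_i=0$ for other sites. We claim that
\begin{equation}\label{AVG}
\lim_{s\to\infty}\limsup_{N\to\infty}|\E\langle\eta_0,H_0\rangle|=0 .
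\end{equation}
Fix a finite cube $B\subseteq\Z^d$. Let $\bar\eta$ be the average of $\eta_i$ over $B$, and let $\bar H$ be the average of $H_i$ over $B\cap\Lambda$.
By translation invariance,
$$
\E\langle\eta_0,H_0\rangle=\E\langle\bar\eta,\bar H\rangle+\frac1{|B|}\sum_{i\in B}\E\langle\eta_i,H_i-\bar H\rangle .
$$
By (\ref{SM2}) we have $\E|H_i|^2\le C$. So, by (\ref{SM1}), for all $i,j\in B$ and $R'>0$,
$$
\E\big(|H_i-H_j|1_{\{i,j\in\Lambda\}}\big)\le\frac{CR'}s+C\,\PP\big(i,j\in\Lambda,\ |X_i(\infty)-X_j(\infty)|\ge R'\big)^{1/2}.
$$
By Proposition \ref{NEAR}, the sum over $B$ therefore vanishes in the limit $N\to\infty$ followed by $s\to\infty$.
For the other term, note that $|\bar\eta|\le2|B\cap\Lambda|/|B|$, so
$$
|\bar\eta|\,|\bar H|^2\le\frac2{|B|}\sum_{i\in B}|H_i|^2 .
$$
By the Cauchy--Schwarz inequality, $|\E\langle\bar\eta,\bar H\rangle|\le C(\E|\bar\eta|)^{1/2}$.
Now $\xi_i$ is determined by the positions at time $t$ of the particles which start within $R+b+2t$ of particle $i$.
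So, by Proposition \ref{LOC}, $\E|\bar\eta|$ converges as $N\to\infty$ to its value in the infinite system.
That value tends to $0$ as $B$ increases to $\Z^d$, by (\ref{ISOT}) and the ergodic theorem. This proves (\ref{AVG}).

\medskip
\emph{Conclusion.}
The function $\tr H^s_\infty=\mu^s_\infty-\lambda$ has integral $0$ and Lipschitz constant at most $C/s$. So, by (\ref{MT}),
$$
p\,\E^0\tr H_0=N^{-d}\,\E\int(\mu_\infty-\lambda)(\mu_\infty^s-\lambda)+O(1/s)=a^d\sigma_\infty(s/\sqrt2)+O(1/s).
$$
On combining this with (\ref{ALONG}) and (\ref{AVG}), we obtain
$$
\frac{a^d\theta}{pd}\,\sigma_*\le C\delta+C_\delta\limsup_{N\to\infty}\sigma_t(\delta R/2)^{1/2}+C_\delta\big(\sigma(\delta R/2)-\sigma_*\big)^{1/2}.
$$
Take $t=t_k$ and $R=R_k$ from Proposition \ref{ROD}, so that $\theta\ge\theta_0$, and let $k\to\infty$.
The second term on the right tends to $0$ by (\ref{SM4}) and Proposition \ref{DISP}, because $R_k/\ell(t_k)\to\infty$.
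The third tends to $0$ because $R_k\to\infty$.
Hence $\theta_0\sigma_*\le C\delta$, and $\delta$ was arbitrary.
\end{proof}

\section{Scaling limit of the cluster model}\label{SCA}

The energy estimate (\ref{EN}) converts Theorem \ref{FLAT}, which concerns only the final state, into a statement about the whole evolution.

\begin{theorem}\label{MAIN}
Let $d\in\{2,3\}$, $b\ge4$, $a>b$, $p\in(0,1]$ and $\alpha\ge0$. Then, as $N\to\infty$,
$$
\frac1{N^{2d}}\,\E\sum_{i,j\in\Lambda}\ \sup_{t\ge0}|Y_i(t)-Y_j(t)|^2=o(L^2),\qquad
\frac1{N^{2d}}\,\E\sum_{i,j\in\Lambda}\tau_{ij}=o(L^{2+\alpha d}).
$$
\end{theorem}
\begin{proof}
By Parseval's identity, $\int|\nabla\phi^r_\infty|^2\le L^2\int(\mu^r_\infty-\lambda)^2$. So, by (\ref{SM1}), for all $r\ge1$,
$$
L^{-d}\,\E\int|\nabla\phi_\infty|^2\le Cr^2+2L^2\sigma_\infty(r).
$$
By Theorem \ref{FLAT}, the left side is $o(L^2)$. Then (\ref{EN}) gives
$$
\frac1{N^{2d}}\,\E\sum_{i\ne j}\ \sum_{t<\tau_{ij}}(D_i(t)+D_j(t))=o(L^2).
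$$
The inner sum is the total predictable quadratic variation of the martingale $Y_i-Y_j$, so the first claim follows from Doob's inequality.
The inner sum is also at least $2N^{-\alpha d}\tau_{ij}$, which gives the second.
\end{proof}

\begin{corollary}
The following hold as $N\to\infty$.
\begin{itemize}
\item[(i)] The mass distribution $|\Lambda|^{-1}\sum_{i\in\Lambda}\delta_{X_i(\infty)/L}$ of the final aggregate converges weakly, in probability, to Lebesgue measure on the unit torus.
\item[(ii)] There are times $t_N$, with $\ell(t_N)/L\to0$, at which the proportion of particles in the largest cluster converges to $1$ in probability.
\item[(iii)] Suppose that $\alpha=0$, and let $I_1,\dots,I_k$ be particles chosen independently and uniformly.
Then the processes $(Y_{I_j}(\lfloor dL^2t\rfloor)/L)_{t\ge0}$, for $j=1,\dots,k$, converge jointly in distribution to $(W,\dots,W)$, where $W$ is a single standard Brownian motion in $\R^d$.
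\end{itemize}
\end{corollary}
\begin{proof}
Write $n=|\Lambda|$ and note that $n/N^d\to p$ in probability. If $f$ is $1$-Lipschitz on the unit torus, then
$$
\Big|\frac1n\sum_if\Big(\frac{X_i(\infty)}L\Big)-\frac1{n^2}\sum_{i,j}f\Big(\frac iN+\frac{Y_j(\tau)}L\Big)\Big|
\le\frac1{n^2L}\sum_{i,j}|Y_i(\tau)-Y_j(\tau)| ,
$$
and the right side tends to $0$ in probability. By the law of large numbers and equicontinuity, $n^{-1}\sum_if(i/N+y)\to\int f$ uniformly in $y$, in probability. This proves (i).

For (ii), Theorem \ref{MAIN} and Markov's inequality provide times $t_N=o(L^{2+\alpha d})$ such that the proportion of pairs with $\tau_{ij}\le t_N$ tends to $1$ in probability.
This proportion is $\sum_K(|K|/n)^2$, the sum being over clusters at time $t_N$, and so is at most $\max_K|K|/n$.

For (iii), the process $Y_{I_1}$ is a random walk with steps uniform on the unit sphere, so Donsker's theorem applies to it. By Theorem \ref{MAIN}, the other processes differ from it by $o(L)$, uniformly in time, in probability.
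\end{proof}

\section{Appendix}

\subsection{A property of the Green function}

\begin{proposition}
The estimate (\ref{KER}) holds.
\end{proposition}
\begin{proof}
Let $G_0$ be the fundamental solution of the Laplacian in $\R^d$. Then $k=\partial_1^2G_0$ is a non-zero multiple of
$$
\frac{|x|^2-dx_1^2}{|x|^{d+2}} .
$$
Suppose that $\nabla k(x)=0$ for some $x\ne0$. By homogeneity $k(x)=0$, so the gradient of the numerator vanishes at $x$. Since $d\ge2$, this forces $x=0$.
Hence $|\nabla k(x)|\ge c|x|^{-d-1}$ for all $x\ne0$.

By scaling, $G(x)-G_0(x)=L^{2-d}g(x/L)+\text{constant}$, for a fixed function $g$ which is smooth near $0$.
So, if $M$ is large, $|x|\le L/M$ and $|y|\le|x|/M$, then
$$
|\nabla\partial_1^2G(x-y)-\nabla k(x)|\le C|y|\,|x|^{-d-2}+CL^{-d-1}\le\frac CM|x|^{-d-1}\le\tfrac12|\nabla k(x)| .
$$
Now sum over $y=y_1,\dots,y_m$.
\end{proof}

\subsection{Some properties of the smoothed potential}

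\begin{proposition}
The estimates (\ref{SM1})--(\ref{SM4}) hold.
\end{proposition}
\begin{proof}
We omit the time index where it plays no role. The heat equation gives $\partial_v\phi^v=v(\mu-\lambda)^v$.
Since $\mu$ is bounded, $|\nabla^k(\mu-\lambda)^v|\le Cv^{-k}$ for $k=1,3$. Hence
$$
|\nabla\phi-\nabla\phi^r|\le\int_0^rC\,dv,\qquad|\nabla^3\phi^r|\le\int_r^\infty Cv^{-2}\,dv,
$$
which is (\ref{SM1}).

Write $\gamma_r$ for the Gaussian density of covariance $r^2I$, and set $r'=r/\sqrt2$.
For $|y|\le Ar$ and all $z\in\R^d$, we have $\gamma_{r'}(z-y)\le2^{d/2}e^{A^2}\gamma_r(z)$. So, by Jensen's inequality, for any function $f$ on $\T$,
$$
\sum_{i\in\Lambda}\ \sup_{|y|\le Ar}|f^{r'}(X_i+y)|^2\le C_A\sum_{i\in\Lambda}(\gamma_r*|f|^2)(X_i)\le C_A\int_\T|f|^2 ,
$$
where the last step uses $r\ge1$ and the separation of the centres.
For (\ref{SM2}), take $f=H^{r'}$, and use (\ref{MT}) together with the identity $\int|H^{r'}|^2=\int(\mu^{r'}-\lambda)^2$.
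For (\ref{SM3}), take $f=H^{r'}-H^{s'}$, where $s'=\sqrt{s^2-r^2/2}\in[r',s]$.
Apply the inequality $(x-y)^2\le x^2-y^2$, valid for $x\ge y\ge0$, to the Fourier multipliers of the two Gaussians. This gives
$$
L^{-d}\,\E\int|f|^2\le\sigma_t(r')-\sigma_t(s')\le\sigma_t(r/2)-\sigma_t(s).
$$

It remains to prove (\ref{SM4}). Consider the Fourier coefficients $L^{-d}\int\mu_0(x)e^{-ik\cdot x}dx$, for $k\in(2\pi/L)\Z^d$.
They are bounded. Since sites are occupied independently, their mean square is at most $CL^{-d}$ unless $k\in(2\pi/a)\Z^d$.
On multiplying the mean squares by $e^{-r^2|k|^2}$ and summing over $k\ne0$, we get $\sigma_0(r)\le Cr^{-d}$.
Next, $\mu_t^r-\lambda$ is bounded, so
$$
\sigma_t(r)\le CL^{-d}\,\E\int|\mu_t^r-\lambda|\le C\sigma_0(r)^{1/2}+CL^{-d}\,\E\int|\mu_t^r-\mu_0^r| .
$$
Particle $i$ contributes at most $C(1\wedge(|Y_i(t)|/r))$ to the last integral, and (\ref{MT}) completes the proof.
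\end{proof}

\end{document}
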